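\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\Lam}{\Lambda}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bX}{\overline{X}_1}
\newcommand{\bY}{\overline{Y}_1}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Siegel units and Eisenstein Hecke algebras]{Siegel units and the Gorenstein property of Eisenstein Hecke algebras}
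\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wake's theorem relating the Gorenstein property of an Eisenstein component of Hida's Hecke algebra to the vanishing of an even part of a class group. The proof uses one modular unit, taken modulo $p$, and gives both implications without Sharifi's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Wake \cite{wake} describes, in terms of class groups of cyclotomic fields, when an Eisenstein component of Hida's Hecke algebra is Gorenstein. In this paper, we prove it by evaluating a Siegel unit at the cusps of a single modular curve. We begin with the notation needed for the statement. Our conventions for modular curves are in section \ref{conventions}.

\subsection{Notation}\label{notation}

Fix a prime $p\ge5$ and a positive integer $N$ with $p\nmid N\varphi(N)$, and put $M=Np$. Fix an even character $\theta:(\Z/M\Z)^\times\to\overline{\Q}_p^\times$, and write $\omega$ for the Teichm\"uller character and $\chi$ for $\omega^{-1}\theta$. The hypotheses on $\theta$ are those of \cite{wake}:
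\begin{enumerate}
\item[(a)] $\theta$ is primitive, that is, of conductor $M$;
\item[(b)] either $\chi|_{(\Z/p\Z)^\times}\ne1$ or $\chi|_{(\Z/N\Z)^\times}(p)\ne1$;
\item[(c)] $\theta\ne\omega^2$ (this follows from (a) if $N>1$).
\end{enumerate}
The ring $\fO=\Z_p[\theta]$ is unramified over $\Z_p$; let $k=\fO/p\fO$. A character as a subscript indicates an eigenspace. Superscripts $\pm$ indicate the eigenspaces of a complex conjugation $\iota\in G_\Q$.

Let $\zeta$ be a primitive $M$-th root of unity, $F=\Q(\zeta)$, $\Q_\infty=F(\mu_{p^\infty})$ and $G_\infty=\Gal(\overline{\Q}/\Q_\infty)$. We write $X$ for the Galois group of the maximal unramified abelian pro-$p$ extension of $\Q_\infty$. The cyclotomic unit that we need is
$$
u=\sum_{a\in(\Z/M\Z)^\times}(1-\zeta^a)\otimes\theta^{-1}(a)\ \in\ \Q_\infty^\times\otimes k .
$$

Put $\Lam=\Z_p[[\Z_p^\times\times(\Z/N\Z)^\times]]_\theta\cong\fO[[T]]$, with maximal ideal $\n$. It acts by diamond operators on the $T^*(p)$-ordinary cohomology groups
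$$
\varprojlim H^1(\bY(Np^r),\Z_p)^{ord}_\theta\quad\text{and}\quad\varprojlim H^1(\bX(Np^r),\Z_p)^{ord}_\theta .
$$
In the $\Lam$-algebra of dual Hecke operators on the first group, the Eisenstein ideal $\I$ is generated by $T^*(\ell)-1-\ell\dia{\ell}^{-1}$ for primes $\ell\nmid M$ and by $T^*(\ell)-1$ for primes $\ell\mid M$. Let $\m$ be the maximal ideal $(\I,\n)$. We denote the localizations of the two groups at $\m$ by $\tH$ and $H$, and their Hecke algebras by $\fH$ and $\h$. Let $I$ be the image of $\I$ in $\h$.

\subsection{Statement of Results} The main theorem of \cite{wake} is the following.

\begin{thm}[Wake]\label{wake}
Assume $X_\chi^-\ne0$. For $\fH$ to be Gorenstein it is necessary that $X_\theta^+=0$, and under Sharifi's conjecture this is also sufficient.
\end{thm}

The conjecture meant here is the surjectivity of the map $\Upsilon$ of \cite{sharifi}. Wake and Wang-Erickson \cite{wwe2} later removed this assumption. We prove the theorem in that unconditional form.

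\begin{thm}\label{main}
Assume $X_\chi^-\ne0$. Then
$$
\fH\text{ is Gorenstein}\iff u\ne0\iff X_\theta^+=0 .
$$
\end{thm}

\begin{rem}
The proof in \cite{wake} depends on the computation of a $\Lam$-adic extension class by Fukaya and Kato \cite[Theorem 9.6.3]{fk}, on the map $\Upsilon$, on Iwasawa adjoints and Jannsen's spectral sequence, and on an explicit reciprocity law. The proof of sufficiency in \cite{wwe2} identifies $\fH$ with an ordinary pseudodeformation ring by Wiles's numerical criterion. It shows in addition that $\fH$ is then a complete intersection, which we do not reprove.

None of these tools is used here. We quote the basic structure theory of $\tH$, on which \cite{wake} also relies (Theorem \ref{structure}), the defining properties of Siegel units, and classical facts about $F$. The deepest of the latter is the formula for the index of the cyclotomic units (Theorem \ref{gras}). It follows from the main conjecture, which both earlier proofs use.
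\end{rem}

\subsection{Outline of the proof}

An element $\sigma\in G_\Q$ acts on $\tH=\tH^-\oplus\tH^+$ by a matrix with an entry $c(\sigma):\tH^-\to\tH^+$. In section \ref{galois}, we show that $\fH$ is Gorenstein exactly when some $c(\sigma)$ is surjective. One direction is an argument of Ohta \cite[section 3.4]{comp1}, following Harder--Pink \cite{hp} and Kurihara \cite{kurihara}. The other is a dimension count, and it takes the place of Sharifi's conjecture.

In section \ref{units}, we use a modular unit $g$ on $Y_1(M)$ whose divisor vanishes modulo $p$. Pairing with $g$ is a $G_\infty$-invariant functional on $H$. It extends invariantly to $\tH$ if and only if no $c(\sigma)$ is surjective. By duality, it extends invariantly if and only if $g$ has the same value at all cusps. These values are $0$ and unit multiples of $u$, which gives the first equivalence in Theorem \ref{main}. The second is classical, and we deduce it in section \ref{class groups}. The unit $g$ is constructed in section \ref{siegel}.

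The plan of passing through cyclotomic units is Wake's. Proposition \ref{key} is a weak form, modulo $\m$, of the theorem of Fukaya and Kato mentioned above, and we prove it directly. The idea of finding cyclotomic units at the cusps, by means of an Eisenstein class, is also not new. It underlies the construction of Anderson and Harder studied in \cite{hk}. Sharifi's survey \cite{lens} describes the pairing with a Siegel unit, and reports on related constructions of the cyclotomic Euler system by Sharifi--Wake and by Shang--Skinner--Trejos.

\subsection{Remarks on the Conventions}\label{conventions}

We follow \cite{fk} and \cite{wake}. Thus $Y_1=Y_1(M)$ is the curve over $\Q$ classifying pairs $(E,P)$ with $P$ a point of order $M$, its compactification is $X_1$, and a bar denotes base change to $\overline{\Q}$. For $f$ in the group $U=\Q[Y_1]^\times$ of modular units and for a prime $\ell$, we have
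$$
(\dia{a}f)(E,P)=f(E,aP),\qquad (T^*(\ell)f)(E,P)=\prod f(E',P'),
$$
where the product is over the isogenies $(E',P')\to(E,P)$ of degree $\ell$. Reversing the isogenies defines $T(\ell)$, and $T(\ell)=\dia{\ell}T^*(\ell)$ if $\ell\nmid M$. The same pullbacks and traces act on cohomology, compatibly with the Kummer map.

Tensor products are over $\Z$ and are written additively. We extend $\theta$ and $\theta^{-1}$ by zero to $\Z/M\Z$. With $B_2(x)=x^2-x+\frac16$, we put $B_{2,\theta^{-1}}=M\sum_{a=1}^{M}\theta^{-1}(a)B_2(a/M)$.

\section{A Galois criterion}\label{galois}

In this section, we express the Gorenstein property through the Galois action on $\tH$.

\subsection{} For $\sigma\in G_\Q$, let
$$
b(\sigma):\tH^+\to\tH^-,\qquad c(\sigma):\tH^-\to\tH^+
$$
be the off-diagonal entries of $\sigma$. They are $\fH$-linear. We need the following standard results.

\begin{thm}[Hida, Ohta, Sharifi]\label{structure}\leavevmode
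\begin{enumerate}
\item The algebras $\fH$ and $\h$ are finite and free over $\Lam$. Projection to level $M$ identifies $\tH/\n\tH$ and $H/\n H$ with the $\m$-components of $H^1(\bY,k)$ and $H^1(\bX,k)$.
\item As Hecke modules, $\tH^+=H^+\cong\h$, $H^-\cong\Hom_\Lam(\h,\Lam)$ and $\tH^-\cong\Hom_\Lam(\fH,\Lam)$.
\item We have $\tH/H\cong\fH/\I\cong\Lam$, and $\h/I$ is a torsion $\Lam$-module.
\item The elements $c(\sigma)b(\tau)\in\End_\h(H^+)=\h$, for $\sigma,\tau\in G_\Q$, generate $I$.
\end{enumerate}
\end{thm}

Part (1) is the control theorem \cite{hida,ohta}, as recalled in \cite[section 3.1]{wwe1}. For (2), see \cite[section 4.2]{comp2} with \cite[Theorem 4.3]{sharifi}, or \cite[section 6.3]{fk}. Part (3) is \cite[Theorem 1.5.5 and Corollary A.2.4]{cong}. Part (4) says that $I$ is the ideal of reducibility; see \cite[Proposition 4.2]{sharifi} or \cite[section 7.1]{wwe1}.

\subsection{} Here is the criterion.

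\begin{prop}\label{criterion}
Assume $\h\ne0$. Then $\fH$ is Gorenstein if and only if $c(\sigma)$ is surjective for some $\sigma\in G_\Q$.
\end{prop}

\begin{proof}
The numbers refer to Theorem \ref{structure}. By (2), $\tH^-$ is the dualizing module of $\fH$, so $\fH$ is Gorenstein if and only if $\tH^-$ is cyclic.

Suppose that $\tH^-=\fH e$. Then $H^-=\I e$ by (3). If no $c(\sigma)$ is surjective, then $c(\sigma)e\in\m H^+$ for all $\sigma$, since $H^+$ is cyclic. As $b(\tau)H^+\subset H^-$, part (4) gives
$$
IH^+\subset\sum_\sigma c(\sigma)H^-=\sum_\sigma I\,c(\sigma)e\subset\m IH^+ .
$$
Hence $I=0$ by Nakayama's lemma. This contradicts (3), because $\h$ is non-zero and free over $\Lam$.

Conversely, suppose that $c(\sigma)$ is surjective, and put $V=\tH^-/\n\tH^-$. By (2) and (3), $\rank_\Lam\fH=\rank_\Lam\h+1$. The kernel $J$ of $\fH/\n\fH\to\h/\n\h$ and the kernel $W$ of $c(\sigma):V\to H^+/\n H^+$ therefore both have dimension one over $k$. We have $JV\subset W$, because $H^+$ is an $\h$-module. Also $JV\ne0$, because $V\cong\Hom_k(\fH/\n\fH,k)$ is faithful over $\fH/\n\fH$. Thus $W=JV$, and this lies in $\m V$ since $\h\ne0$. It follows that $V/\m V\cong H^+/\m H^+\cong k$, so $\tH^-$ is cyclic.
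\end{proof}

\section{Cyclotomic units at the cusps}\label{units}

In this section, we decide when the criterion of Proposition \ref{criterion} holds. We assume throughout the section that $B_{2,\theta^{-1}}\in p\fO$.

\subsection{} All cusps of $X_1$ are rational over $\Q_\infty$. An element $f\in U\otimes k$ has an order, in $k$, at each cusp $x$. If this order is $0$, then $f$ lies in $R_x^\times\otimes k$, where $R_x$ is the local ring of $X_{1,\Q_\infty}$ at $x$. It then has a value $f(x)\in\Q_\infty^\times\otimes k$. The following lemma is proved in section \ref{siegel}.

\begin{lem}\label{unit}
There is an element $g\in U\otimes k$ with these properties.
\begin{enumerate}
\item $\dia{a}g=\theta(a)g$ for all $a\in(\Z/M\Z)^\times$, and $T^*(\ell)g=(1+\ell\theta^{-1}(\ell))g$ for all primes $\ell$.
\item The order of $g$ at every cusp is $0$. Its values at the cusps are $0$ and the elements $\theta(s)u$ for $s\in(\Z/M\Z)^\times$.
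\item $g\notin\Q^\times\otimes k$.
\end{enumerate}
\end{lem}

By (2), the Kummer class of $g$ in $H^1(Y_1,k(1))$ has no residues, so it belongs to $H^1(X_1,k(1))$. Let $z$ be its image in $H^1(\bX,k(1))$, which is fixed by $G_\Q$. For any field $K\subset\overline{\Q}$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{hs}
0\to K^\times\otimes k\to H^1(X_{1,K},k(1))\to H^1(\bX,k(1)).
\end{equation}
Taking $K=\Q$, we see from (3) that $z\ne0$.

\begin{lem}\label{lift}
The class $z$ lifts to a $G_\infty$-invariant element of $H^1_c(\bY,k(1))$ if and only if $u=0$.
\end{lem}

\begin{proof}
Let $K=\Q_\infty$, and let $j:Y_1\to X_1$ be the inclusion. We have an exact sequence
$$
H^1(X_{1,K},j_!k(1))\to H^1(X_{1,K},k(1))\to\bigoplus_{\text{cusps }x}K^\times\otimes k,
$$
in which the class of $g$ maps to $(g(x))_x$. Since $H^0_c(\bY,k(1))=0$, Hochschild--Serre identifies the first term with $H^1_c(\bY,k(1))^{G_\infty}$. By (\ref{hs}), the preimages of $z$ in the middle term are the classes $g-\alpha$ with $\alpha\in K^\times\otimes k$. So an invariant lift exists if and only if $g(x)$ is independent of $x$. By Lemma \ref{unit}(2), this means that $u=0$.
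\end{proof}

\subsection{} We now dualize. The Atkin--Lehner involution $w$ of $X_1$ preserves $Y_1$ and is defined over the maximal real subfield of $F$. Therefore $(x,y)=x\cup w^*y$ defines compatible perfect pairings
$$
H^1(\bX,k)\times H^1(\bX,k(1))\to k,\qquad H^1(\bY,k)\times H^1_c(\bY,k(1))\to k,
$$
which are invariant under $G_\infty$ and $\iota$. The operators $T^*(\ell)$ and $\dia{a}$ are self-adjoint, as conjugation by $w$ exchanges each with its transpose.

By Lemma \ref{unit}(1), $z$ is killed by $\m$. So $(\,\cdot\,,z)$ factors through the $\m$-component $H/\n H$ of $H^1(\bX,k)$, and defines a non-zero $\fH$-linear map
$$
\lambda:H\to\fH/\m=k .
$$
In particular, $\h\ne0$. The map $\lambda$ is invariant under $G_\infty$ and $\iota$. Hence it kills $H^-$, and its kernel on the cyclic module $H^+$ is $\m H^+$.

\begin{prop}\label{key}
Some $c(\sigma)$ is surjective if and only if $u\ne0$.
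\end{prop}

\begin{proof}
The $\m$-component $\tH/\n\tH$ is a direct summand of the Galois module $H^1(\bY,k)$. Lemma \ref{lift} therefore says that $u=0$ if and only if $\lambda$ extends to a $G_\infty$-invariant $\Lam$-linear map $\tl:\tH\to k$. On the other hand, $c(\sigma)$ fails to be surjective if and only if $\lambda\circ c(\sigma)=0$.

Suppose that $\lambda\circ c(\sigma)=0$ for all $\sigma$. Let $\tl$ be $\lambda$ on $H^+$ and $0$ on $\tH^-$. It extends $\lambda$. For $\sigma\in G_\infty$, the maps $\tl\sigma$ and $\tl$ agree on $H^+$ because $\lambda$ is invariant. They agree on $\tH^-$ because there $\tl\sigma=\lambda\circ c(\sigma)=0$. So $\tl$ is invariant.

Conversely, let $\tl$ be an invariant extension. After replacing it by $\frac12(\tl+\tl\iota)$, we have $\tl\iota=\tl$. As $G_\Q/G_\infty$ is abelian, $\tl\sigma\iota=\tl\iota\sigma=\tl\sigma$ for every $\sigma\in G_\Q$. Thus $\tl$ and $\tl\sigma$ both kill $\tH^-$, and so $\lambda\circ c(\sigma)=0$.
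\end{proof}

\section{Class groups}\label{class groups}

In this section, we translate the conditions on $X$ into conditions on $B_{2,\theta^{-1}}$ and $u$, and deduce Theorem \ref{main}.

\subsection{} Let $A$ be the $p$-part of the class group of $F$, and let $\mathcal{E}_\theta$ be the $\theta$-eigenspace of $\Z[\zeta]^\times\otimes\fO$. As $\theta$ is even and non-trivial, $\mathcal{E}_\theta$ is free of rank one over $\fO$ by the unit theorem. Since $\theta$ is primitive, the cyclotomic units in $\mathcal{E}_\theta$ are the multiples of
$$
\tilde u=\sum_{a\in(\Z/M\Z)^\times}\frac{1-\zeta^a}{1-\zeta}\otimes\theta^{-1}(a).
$$
The following was conjectured by Gras. It is proved in \cite[Chapter 1, section 10]{mw}, and by Kolyvagin's method in \cite{greither}.

\begin{thm}[Mazur--Wiles]\label{gras}
We have $\#A_\theta=[\mathcal{E}_\theta:\fO\tilde u]$.
\end{thm}

\begin{rem}
We recall how this follows from the main conjecture, after Greenberg \cite{greenberg}. Let $\mathcal U$ be the pro-$p$ part of the semi-local units of $F$ at $p$, and $\mathcal G$ the Galois group of the maximal abelian pro-$p$ extension of $F$ unramified outside $p$. Class field theory gives an exact sequence $0\to\mathcal E_\theta\to\mathcal U_\theta\to\mathcal G_\theta\to A_\theta\to0$. Both $\#\mathcal G_\theta$ and $[\mathcal U_\theta:\fO\tilde u]$ equal $\#(\fO/L_p(1,\theta))$, the first by the main conjecture and the second by Leopoldt's formula for $L_p(1,\theta)$.
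\end{rem}

\begin{lem}\label{classical}\leavevmode
\begin{enumerate}
\item If $X_\chi^-\ne0$, then $B_{2,\theta^{-1}}\in p\fO$.
\item $X_\theta^+=0$ if and only if $u\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma=\Gal(\Q_\infty/F)$. The map $X_\Gamma\to A$ is surjective, and its kernel is a subquotient of the sum $\bigoplus_{v\mid p}\Gamma$ of the inertia groups \cite[section 13.3]{washington}. The decomposition group of $p$ in $\Gal(F/\Q)$ acts trivially on this sum, whereas $\theta$ and $\chi$ are non-trivial on that group by (a) and (b). By Nakayama's lemma, $X_\psi=0$ if and only if $A_\psi=0$, for $\psi=\theta$ and for $\psi=\chi$.

(1) Since $\chi\ne\omega$ by (c), Stickelberger's theorem shows that $A_\chi$ is killed by $L_p(0,\omega\chi^{-1})$. As $A_\chi\ne0$, this number lies in $p\fO$. By \cite[Corollary 5.13]{washington}, it is congruent modulo $p$ to $L_p(-1,\omega\chi^{-1})=-\frac12B_{2,\theta^{-1}}$.

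(2) By Theorem \ref{gras}, $A_\theta=0$ if and only if $\tilde u\notin p\mathcal{E}_\theta$. The group $\mathcal{E}_\theta/p\mathcal{E}_\theta$ injects into $(F^\times\otimes k)^+$. By Kummer theory, the kernel of $F^\times\otimes k\to\Q_\infty^\times\otimes k$ is $\mu_p\otimes k$, which lies in the minus part. So $\mathcal{E}_\theta/p\mathcal{E}_\theta$ injects into $\Q_\infty^\times\otimes k$, and the image of $\tilde u$ is $u$.
\end{proof}

\subsection{} We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{classical}(1), the results of section \ref{units} apply; in particular $\h\ne0$. Propositions \ref{criterion} and \ref{key} show that $\fH$ is Gorenstein if and only if $u\ne0$. By Lemma \ref{classical}(2), this holds if and only if $X_\theta^+=0$.
\end{proof}

\section{Siegel units}\label{siegel}

It remains to prove Lemma \ref{unit}. We first recall the facts about Siegel units that we need, from \cite[1.3, 1.4 and 1.9]{kato}.

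\subsection{} Let $m>1$ be prime to $6M$. Every elliptic curve $E$ carries a canonical unit ${}_m\vartheta_E$ on $E\setminus E[m]$. For an isogeny $\phi:E'\to E$ of degree prime to $m$, these units satisfy
\begin{equation}\label{dist}
{}_m\vartheta_E(P)=\prod_{\phi(P')=P}{}_m\vartheta_{E'}(P').
\end{equation}
For $a\in(\Z/M\Z)^\times$, define ${}_mg_a\in U$ by ${}_mg_a(E,P)={}_m\vartheta_E(aP)$. The Siegel units $g_a\in U\otimes\Q$ satisfy ${}_mg_a=m^2g_a-g_{ma}$ for all such $m$.

Let $0\le r,s<M$ with $\gcd(r,s,M)=1$. The Tate curve with parameter $t^M$, together with its point $t^r\zeta^s$, is a $\Q_\infty((t))$-point of $Y_1$ centred at a cusp $x_{r,s}$. Every cusp arises in this way, and $t$ is a uniformizer at $x_{r,s}$ if $r$ is prime to $M$. The pullback of $g_a$ to $\Q_\infty((t))^\times\otimes\Q$ is
\begin{equation}\label{product}
t^{\frac M2B_2(r'/M)}\,\gamma_a,\qquad
\gamma_a=\prod_{n\ge0}(1-t^{nM+r'}\zeta^{as})\prod_{n\ge1}(1-t^{nM-r'}\zeta^{-as}),
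\end{equation}
where $r'\equiv ar \pmod M$ and $0\le r'<M$.

\subsection{} We take the $\theta$-part of these units.

\begin{proof}[Proof of Lemma \ref{unit}]
Put $\tilde g=\sum_a\theta^{-1}(a)g_a\in U\otimes\fO[1/p]$. Then
$$
(m^2-\theta(m))\,\tilde g=\sum_a{}_mg_a\otimes\theta^{-1}(a).
$$
Since $\theta\ne\omega^2$, we can choose the class of $m$ modulo $M$ so that $m^2-\theta(m)\in\fO^\times$. Thus $\tilde g$ lies in the torsion-free module $U\otimes\fO$. Let $g$ be its reduction modulo $p$.

(1) We have $\dia{b}g_a=g_{ab}$, so $\dia{b}g=\theta(b)g$. Given $\ell$, take $m$ prime to $\ell$.

If $\ell\mid M$, the isogenies $\phi:(E',P')\to(E,P)$ of degree $\ell$ are obtained as follows: $\phi$ is the dual of $E\to E/\dia{(M/\ell)P}$, and $P'$ is any point of $\phi^{-1}(P)$. As $aP'$ then runs over $\phi^{-1}(aP)$, formula (\ref{dist}) shows that $T^*(\ell)$ fixes each ${}_mg_a$. So it fixes $g$.

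If $\ell\nmid M$, let $C$ run over the $\ell+1$ subgroups of $E$ of order $\ell$. Two applications of (\ref{dist}) give
$$
(T(\ell)\,{}_mg_a)(E,P)=\prod_C\prod_{R\in C}{}_m\vartheta_E(aP+R)={}_m\vartheta_E(aP)^\ell\;{}_m\vartheta_E(\ell aP).
$$
Hence $T(\ell)g=(\ell+\theta(\ell))g$, that is, $T^*(\ell)g=(1+\ell\theta^{-1}(\ell))g$.

(2) By (\ref{product}), the exponent of $t$ in the pullback of $\tilde g$ at $x_{r,s}$ is
$$
\frac M2\sum_a\theta^{-1}(a)B_2(\{ar/M\})=\frac12\theta(r)B_{2,\theta^{-1}},
$$
where braces denote the fractional part. Indeed, if $r$ is prime to $M$, this is a change of variable. If $d=\gcd(r,M)>1$, then $\{ar/M\}$ depends only on $a$ modulo $M/d$, and the sum vanishes because $\theta$ is primitive. The order of $\tilde g$ at $x_{r,s}$ thus lies in $p\fO$ in the first case, and is $0$ in the second. So $g$ has order $0$ at every cusp.

Formula (\ref{product}) determines the pullback of $\tilde g$ to $\Q_\infty((t))^\times\otimes\fO$ up to an element of the torsion subgroup $\mu_{p^\infty}\otimes\fO$, which is $p$-divisible. The pullback of $g$ is therefore $\sum_a\gamma_a\otimes\theta^{-1}(a)$. If $r\ne0$, each $\gamma_a$ has constant term $1$, so $g(x_{r,s})=0$. If $r=0$, the constant term is $1-\zeta^{as}$, so $g(x_{0,s})=\theta(s)u$.

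(3) Take $(r,s)=(1,0)$. The Tate curve and its point $t$ are then defined over $L=\Frac\Z[[t]]$. As $L^\times\otimes\fO$ is torsion-free, $g$ pulls back to $\sum_a\gamma_a\otimes\theta^{-1}(a)$ in $L^\times\otimes k$. The ring $\Z[[t]]$ is a unique factorization domain in which the rational primes remain prime, and its unit group is $\pm(1+t\Z[[t]])$. So the homomorphism $1+t\Z[[t]]\to\Z$ given by the coefficient of $t$ extends to a homomorphism $L^\times\to\Z$ that kills $\Q^\times$. It sends $\gamma_a$ to $-1$ if $a=\pm1$, and to $0$ otherwise. It therefore sends $g$ to $-2$, which is non-zero in $k$.
\end{proof}

\end{document}
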